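\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\makeatletter
\renewcommand{\subsection}{\@startsection{subsection}{2}%
  {\z@}{-3.25ex plus -1ex minus-.2ex}{-1em}{\bfseries}}
\makeatother

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}

\title{The optimal degree in the Semistable Reduction Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
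Let $K$ be a complete discretely valued field with algebraically closed residue field of characteristic $p$. For every $g\geq2$ and every $p$ we determine the smallest number $D_p(g)$ such that each curve of genus $g$ over $K$ has semistable reduction over an extension of degree at most $D_p(g)$. This number depends only on $g$ and $p$, and it is also the optimal bound for abelian varieties of dimension $g$. It never exceeds $3\cdot2^{4g-1}$.
\end{abstract}

\section{Introduction}

\subsection{}

Let $K$ be a complete discretely valued field with valuation ring $R$, uniformizer $\pi$ and perfect residue field $k$ of characteristic $p\geq0$. Unless stated otherwise, curves over $K$ are smooth, projective and absolutely irreducible. By the Semistable Reduction Theorem (\cite{DM}; see \cite{AW} for a proof via covers of the line), every curve acquires semistable reduction over some finite extension $L/K$. We determine how large $[L:K]$ has to be in the worst case.

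The answer requires some notation. For $m\geq1$ let $\psi(m)$ be the sum of the values $\varphi(\ell^e)$ of Euler's function, taken over the prime powers $\ell^e>2$ which exactly divide $m$. If $p>0$, we write $n'$ for the prime-to-$p$ part of an integer $n\geq1$ and put
\[
 a(n):=\frac{pn-n'}{p-1}.
\]
For $g\geq1$ set $D_0(g):=\max\{m\mid\psi(m)\leq2g\}$. For odd $p$ set
\[
 D_p(g):=\max\ p^{a(n_1)+\dots+a(n_r)}\cdot
 \lcm\bigl(m,\,2(p-1)n_1',\dots,2(p-1)n_r'\bigr),
\]
where $r\geq0$, $n_i\geq1$, $p\nmid m$ and $(p-1)(n_1+\dots+n_r)+\psi(m)\leq2g$. For $p=2$ there is a closed formula. Let $s(g)$ be the number of ones in the binary expansion of $g$, and set
\[
 D_2(g):=c(g)\,2^{4g-s(g)},
\]
where $c(g)$ is given by the first of the following lines that applies:
\[
 c(g):=\begin{cases}
 45/8&\text{if $g\equiv2,3\bmod4$ and $g-2$ has two adjacent binary ones,}\\
 9/2&\text{if $g$ has two adjacent binary ones,}\\
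 15/4&\text{if $g\equiv2,3\bmod4$ and $g\neq2$,}\\
 3&\text{otherwise.}
 \end{cases}
\]

\begin{thm}\label{main}
Let $g\geq2$.
\begin{enumerate}
\item[(i)] Every curve of genus $g$ over $K$ has semistable reduction over a separable extension of degree at most $D_p(g)$.
\item[(ii)] If $k$ is algebraically closed, there is a curve of genus $g$ over $K$ which has semistable reduction over no extension of smaller degree.
\end{enumerate}
\end{thm}

In (ii) the field $K$ is not enlarged. It may have equal or mixed characteristic, and it may be absolutely unramified. The first values of $D_p(g)$ are as follows.
\[
\begin{array}{c|rrrrr}
 g&1&2&3&4&5\\\hline
 p=2&24&384&4608&98304&786432\\
 p=3&12&72&324&1296&5832\\
 p=5&6&40&120&400&1200\\
 p=7&6&12&84&84&420\\
 p=0&6&12&30&60&120
\end{array}
\]
For a prime $p$ let $r_p(g):=\sum_{i\geq0}\lfloor2g/(p^i(p-1))\rfloor$ be Minkowski's exponent.

\begin{cor}\label{size}
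\begin{enumerate}
\item[(i)] We have $D_p(g)\leq3\cdot2^{4g-1}$, with equality exactly when $p=2$ and $g$ is a power of $2$.
\item[(ii)] For every prime $p$ there is a constant $C_p$ such that
\[
 p^{r_p(g)}\leq D_p(g)\leq C_p\,p^{r_p(g)}\qquad\text{for all $g$.}
\]
\end{enumerate}
\end{cor}

\subsection{}

Suppose that $k$ is algebraically closed. Then a curve of genus $g\geq2$ has a smallest field $L$ of semistable reduction, and $L/K$ is Galois. Silverberg and Zarhin \cite{SZ1} showed that $[L:K]$ divides Minkowski's number $\prod_\ell\ell^{r_\ell(g)}$. As the tame quotient of $\Gal(L/K)$ is cyclic, one also gets
\[
 [L:K]\leq p^{r_p(g)}\,D_0(g)
\]
for $p>0$. This is the best general bound that we know of. Its second factor is the largest order of a torsion element of $\GL_{2g}(\ZZ)$, and $\log D_0(g)\sim\sqrt{2g\log2g}$ (\cite{LN}). Corollary \ref{size} replaces this factor by a constant, and Theorem \ref{main} gives the exact answer.

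The possible Galois groups are known for elliptic curves (\cite{Kraus}) and for abelian surfaces (\cite{SZ2}), which accounts for the first two columns of the table. Lehr, Matignon and Chr\'etien (\cite{LM}, \cite{CM}) constructed curves whose wild monodromy is as large as their special fiber allows. Philip \cite{Philip} studied the sharpness of Minkowski's number for abelian varieties over varying number fields, where different primes can be dealt with at different places. Over a single local field, the wild and the tame part have to share one representation of degree $2g$. The main task of this paper is to control how they restrict each other.

\subsection{}

Here is an outline of the proof. The group $G=\Gal(L/K)$ is an extension of a cyclic group by a $p$-group, and it has a faithful symplectic character of degree $2g$ with rational values. The orders of such groups behave badly under direct sums: wild orders multiply, whereas tame orders combine to a least common multiple. We therefore use a finer ordering, in which an additional tame factor has to be paid for by a power of $p$.

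For this ordering we show that each wild indecomposable rational character is dominated by an explicit wreath product (Proposition \ref{key}). There is one exception, a group of order $160$ in degree $4$. The proof distinguishes imprimitive and primitive characters, as in Roquette's work on nilpotent groups \cite{Roquette}.

For the lower bound we realize the wreath products by Weil restrictions of Jacobians of small dimension. A product of such Weil restrictions is the Jacobian of a nodal curve of compact type. A smooth curve close to it has the same field of semistable reduction.

\subsection{}

The upper bound holds for all abelian varieties, and $g$ may be replaced by the unipotent rank of the reduction (Theorem \ref{abelian}). This yields a bound in terms of the singularities of any model with reduced special fiber, such as the models that occur in \cite{AW} (Corollary \ref{model}). If $k$ is not algebraically closed, for instance if $K=\QQ_p$, we prove the upper bound but do not claim that it is attained over $K$ itself.

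\section{The monodromy group}

\subsection{}\label{facts}

Except in \S\ref{perfect}, we assume from now on that $k$ is algebraically closed. Let $\Gamma$ be the absolute Galois group of $K$. We call a finite group \emph{inertial} if it has the form $G=P\rtimes C$, with $P$ a $p$-group and $C$ cyclic of order prime to $p$. For $p=0$ this means that $G$ is cyclic. Finite quotients of $\Gamma$ are inertial, and so are subgroups and quotients of inertial groups.

Let $A$ be an abelian variety of dimension $g$ over $K$, and let $\ell\neq p$ be a prime. A polarization gives a $\Gamma$-invariant symplectic form on the rational Tate module $V_\ell(A)$. Write $g=\alpha+\tau+u$, where $\alpha,\tau,u$ are the abelian, toric and unipotent ranks of the special fiber of the N\'eron model. We use the following results, for which see \cite{SGA7}, \S\S2--4, and \cite{ST}, \S2.
\begin{itemize}
\item[(F1)] The elements of $\Gamma$ which act unipotently on $V_\ell(A)$ form an open normal subgroup $\Gamma_A$, independent of $\ell$. Let $K_A$ be its fixed field. Then $A$ has semistable reduction over a finite extension $L$ if and only if $L\supset K_A$.
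\item[(F2)] Every element of $\Gamma$ has rational trace on $V_\ell(A)$.
\item[(F3)] For $\ell\geq3$ we have $K_A\subset K(A[\ell])$. If $A$ has potentially good reduction, then equality holds and $\Gamma_A$ acts trivially on $V_\ell(A)$.
\item[(F4)] The space $V_\ell(A)^\Gamma$ has dimension $2\alpha+\tau$. It meets its orthogonal complement in a subspace of dimension $\tau$.
\end{itemize}
We call $G_A:=\Gal(K_A/K)$ the \emph{monodromy group}. If $A$ is the Jacobian of a curve $X$, we also write $K_X$ and $G_X$. A curve of genus at least $2$ has semistable reduction if and only if its Jacobian does (\cite{DM}, Theorem 2.4). So Theorem \ref{main} is a statement about $|G_X|$.

A complex character is called \emph{rational} if its values are rational. It is called \emph{symplectic} if its representation preserves a nondegenerate alternating form.

\begin{lem}\label{char}
The group $G_A$ has a faithful rational symplectic character of degree $2u$.
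\end{lem}

\begin{proof}
By (F1) and (F2), the semisimplification $V$ of $V_\ell(A)$ is a faithful representation of $G_A$ with rational character. Let $U$ be a maximal $\Gamma$-stable isotropic subspace of $V_\ell(A)$. Every stable subspace of $U^\perp/U$ is nondegenerate, so $U^\perp/U$ is semisimple. Hence $V\cong U^\perp/U\oplus U^{\rm ss}\oplus(U^{\rm ss})^\vee$ is symplectic.

Let $T$ be the subspace of dimension $\tau$ in (F4). Then $\Gamma$ acts trivially on $V_\ell(A)^\Gamma\subset T^\perp$ and on $V_\ell(A)/T^\perp\cong T^\vee$. Therefore the nondegenerate subspace $V^{G_A}$ has dimension at least $2\alpha+2\tau$. Choose a nondegenerate subspace of it of exactly this dimension, and pass to the orthogonal complement in $V$.
\end{proof}

\subsection{}

The function $\psi$ satisfies $\psi(\lcm(m_1,m_2))\leq\psi(m_1)+\psi(m_2)$ and $\psi(m)\leq\varphi(m)$. Since $\ell^e\leq2^{\varphi(\ell^e)}$ for every prime power, we also have
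\begin{equation}\label{psi}
 m/\gcd(m,2)\leq2^{\psi(m)}\leq2^{\varphi(m)}.
\end{equation}

\begin{lem}\label{tame}
If a cyclic group of order $m$ has a faithful rational character of degree $N$, then $\psi(m)\leq N$.
\end{lem}

\begin{proof}
The characteristic polynomial of a generator is a product of cyclotomic polynomials $\Phi_{d_j}$ with $\lcm(d_j)=m$. Thus $\psi(m)\leq\sum\varphi(d_j)=N$.
\end{proof}

\subsection{}

Assume $p>0$. The \emph{type} of an inertial group $P\rtimes C$ is the pair $(a,m)$, where $|P|=p^a$ and $|C|=m$. The type of a character $\theta$ of $G$ is the type of $G/\ker\theta$. The \emph{value} of a pair $(a,m)$ is $p^am$. We put
\[
 (a_1,m_1)\oplus(a_2,m_2):=(a_1+a_2,\,\lcm(m_1,m_2)).
\]

\begin{defn}
We write $(a_1,m_1)\preceq(a_2,m_2)$ if
\[
 p^{a_1}\,m_1/\gcd(m_1,m_2)\leq p^{a_2}.
\]
\end{defn}

An equivalent condition is that $p^{a_1}\lcm(m_1,M)\leq p^{a_2}\lcm(m_2,M)$ for all $M\geq1$. Indeed, the case $M=m_2$ is the definition, and in general $\lcm(m_1,M)$ divides $\lcm(m_2,M)\,m_1/\gcd(m_1,m_2)$. This reformulation shows that $\preceq$ is transitive, is compatible with $\oplus$, and implies the corresponding inequality of values. Moreover, $(a_1,m_1)\preceq(a_2,m_2)$ forces $a_1\leq a_2$, and therefore
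\begin{equation}\label{scale}
 (ja_1,jm_1)\preceq(ja_2,jm_2),\qquad(ja_1,m_1)\preceq(ja_2,m_2)
\end{equation}
for all $j\geq1$.

Set $w:=2(p-1)$ if $p$ is odd and $w:=3$ if $p=2$, and define
\[
 \beta(n):=(a(n),\,wn').
\]
An \emph{orbit character} is the sum of the distinct Galois conjugates of an irreducible character. Every rational character is a sum of orbit characters, and an orbit character is not a sum of two nonzero rational characters. The upper bound rests on the following result.

\begin{prop}\label{key}
Let $\theta$ be an orbit character of an inertial group $G=P\rtimes C$, with $P\not\subset\ker\theta$. Then $\theta(1)=(p-1)n$ for an integer $n$, and one of the following holds.
\begin{enumerate}
\item[(a)] The type of $\theta$ is $\preceq\beta(n)$.
\item[(b)] We have $p=2$ and $n=4$, and the type of $\theta$ is $\preceq(5,5)$.
\end{enumerate}
\end{prop}

We prove it in \S\ref{imprim} and \S\ref{prim}, after deducing the upper bound from it.

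\subsection{}

A \emph{datum} consists of an integer $m\geq1$ prime to $p$, integers $n_1,\dots,n_r\geq1$ with $(p-1)n_i$ even, and an integer $t\geq0$ which is zero unless $p=2$. Its \emph{genus} is
\[
 \tfrac12\psi(m)+\tfrac12(p-1)(n_1+\dots+n_r)+2t,
\]
and its \emph{value} is the value of
\[
 (0,m)\oplus\beta(n_1)\oplus\dots\oplus\beta(n_r)\oplus(5,5)^{\oplus t}.
\]
For $p=0$ we allow only $r=t=0$, and the value is $m$.

\begin{lem}\label{opt}
The largest value of a datum of genus at most $g$ is $D_p(g)$. For $p=2$ it is attained by a datum with $m=1$, $t\leq1$ and all $n_i'\in\{1,3\}$.
\end{lem}

For $p\neq2$ this is the definition of $D_p(g)$. For $p=2$ it is an elementary computation, carried out in \S\ref{two}.

\begin{thm}\label{abelian}
Let $A$ be an abelian variety over $K$ with unipotent rank $u$. Then $|G_A|\leq D_p(h)$ for every integer $h\geq\max(u,1)$.
\end{thm}

\begin{proof}
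Write $G_A=P\rtimes C$, and let $V$ afford the character of Lemma \ref{char}. For $p=0$ the claim is Lemma \ref{tame}, so let $p>0$. The character of $V^P$ is rational and has type $(0,m)$, with $\psi(m)\leq\dim V^P$. Let $\theta_i$ be the distinct orbit characters in $V/V^P$. As $V$ is faithful, the type of $G_A$ is $\preceq$ the sum of $(0,m)$ and the types of the $\theta_i$.

By Proposition \ref{key}, each $\theta_i$ either contributes a summand $(5,5)$ and has degree $4$, or contributes a summand $\beta(n_i)$ and has degree $(p-1)n_i$. Suppose that this degree is odd, so that $p=2$. An irreducible constituent $\chi$ of $\theta_i$ then has odd degree, and its field of values is abelian of odd degree. Hence $\chi$ is real-valued and orthogonal, and so its multiplicity in the symplectic representation $V$ is even. Thus $2\theta_i$ occurs in $V$. Since $\beta(n_i)\preceq\beta(2n_i)$, we may replace $n_i$ by $2n_i$.

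We have bounded $|G_A|$ by the value of a datum of genus at most $u$. Now apply Lemma \ref{opt}.
\end{proof}

\begin{cor}\label{model}
Let $X$ be a curve of genus at least $2$, with a normal proper flat $R$-model whose special fiber $X_s$ is reduced. For a singular point $x\in X_s$, let $\delta_x$ be its delta invariant and $m_x$ its number of branches. Then $[K_X:K]\leq D_p(h)$ for every $h\geq1$ with $h\geq\sum_x(\delta_x-m_x+1)$.
\end{cor}

\begin{proof}
The sum is the unipotent rank of $\Pic^0(X_s)$ (\cite{Liu}, \S7.5). Let $\alpha_0$ and $\tau_0$ be the abelian and toric ranks of this group. The relative $\Pic^0$ of the model is a smooth separated group scheme (\cite{BLR}, 9.4/2), so it maps to the N\'eron model of the Jacobian. By Hensel's lemma, the map of special fibers is injective on $\ell$-power torsion. Hence $\tau_0\leq\tau$ and $2\alpha_0+\tau_0\leq2\alpha+\tau$. Adding these inequalities gives $u\leq g-\alpha_0-\tau_0\leq h$.
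\end{proof}

\subsection{}\label{perfect}

We can now prove Theorem \ref{main} (i) for a perfect residue field $k$. The inertia group $I$ of $K$ is the absolute Galois group of the completed maximal unramified extension. The subgroup $I'\subset I$ given by (F1) is normal in $\Gal(K^{\rm sep}/K)$, and $[I:I']\leq D_p(g)$ by Theorem \ref{abelian}.

The group $I$ has a closed complement $S$ in $\Gal(K^{\rm sep}/K)$. Indeed, the projection onto the tame Galois group has a section (\cite{KPR}), and a compatible system of roots of $\pi$ splits the projection from there onto $\Gal(\bar k/k)$. The fixed field $L$ of $I'S$ has degree $[I:I']$ and inertia group $I'$. Semistable reduction can be tested over the completed maximal unramified extension, so the curve has semistable reduction over $L$. \qed

\begin{rem}
Let $Y\to\PP^1_K$ be a Galois cover, with $Y$ of genus $g\geq2$. The quotient of the stable model of $Y$ by the Galois group is semistable (\cite{Liu}, Proposition 10.3.48). So for Galois covers the relative theorem of \cite{AW} (Theorem 2.10) also holds over an extension of degree at most $D_p(g)$.
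\end{rem}

\section{The imprimitive case}\label{imprim}

\subsection{}

We prove Proposition \ref{key} by induction on $\theta(1)$. We may assume that $\theta$ is faithful. Let $V$ be its representation, let $(a,m)$ be the type of $G$, and let $c$ generate $C$.

If $N\neq1$ is a normal subgroup of $G$, then $V^N$ is a proper summand of $V$ with rational character. Hence
\begin{equation}\label{noinv}
 V^N=0.
\end{equation}
We call $\theta$ \emph{imprimitive} if it is induced from a rational character of a proper subgroup, and \emph{primitive} otherwise.

In this section $\theta$ is imprimitive. Inducing in stages, we may assume that it is induced from a rational character $\eta$ of a maximal subgroup $H$, afforded by a subspace $W\subset V$. Then $\eta$ is an orbit character, because a decomposition of $\eta$ would give one of $\theta$. The group $H\cap P$ acts nontrivially on $W$, since otherwise $V^P\neq0$. So the induction hypothesis applies to $\eta$. Write $\eta(1)=(p-1)n_1$, and let $(a_1,m_1)$ be the type of $\eta$. Then $\theta(1)=(p-1)n$ with $n=[G:H]\,n_1$.

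\subsection{}

Suppose first that $H\supset P$. Then $H$ is normal of prime index $\ell\neq p$, and $V=\bigoplus_{0\leq j<\ell}c^jW$. On each summand, $P$ acts through a group of order $p^{a_1}$ and $c^\ell$ acts with order $m_1$. Therefore $(a,m)\preceq(\ell a_1,\ell m_1)$.

If $\eta$ satisfies (a), then \eqref{scale} gives
\[
 (a,m)\preceq(\ell\,a(n_1),\ell wn_1')=\beta(n).
\]
If $\eta$ satisfies (b), then $(a,m)\preceq(5\ell,5\ell)\preceq(7\ell,3\ell)=\beta(n)$, because $5\leq2^{2\ell}$.

\subsection{}

Now suppose that $H\not\supset P$. Then $HP=G$, and we may choose the complement $C$ inside $H$. Put $N:=H\cap P$. The normalizer of $N$ contains $H$ and also an element of $P\setminus N$, so $N$ is normal in $G$. By maximality of $H$, the quotient $P/N$ is a simple $\FF_p[C]$-module, say of order $q=p^f$. In particular $c^{q-1}$ acts trivially on $P/N$.

We have $V=\bigoplus_{x\in P/N}xW$, and $N$ acts on each summand through a group of order $p^{a_1}$. Hence $a\leq qa_1+f$. Let $d:=\lcm(m_1,q-1)$. For $x\in P$ the element $x^{-1}c^dx$ lies in $c^dN$, so it acts on $W$ like an element of $N$. Its order is prime to $p$, so it acts trivially. Thus $c^d$ is trivial on every summand $xW$, and $m$ divides $d$. We conclude that
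\[
 (a,m)\preceq(qa_1,m_1)\oplus(f,q-1).
\]

Assume that $\eta$ satisfies (a). Then $(a,m)\preceq(q\,a(n_1)+f,\ \lcm(wn_1',q-1))$ by \eqref{scale}. Put $h:=(q-1)/(p-1)$. Since $n'=n_1'$ and $a(n)=q\,a(n_1)+hn_1'$, the relation $(a,m)\preceq\beta(n)$ will follow from
\[
 (q-1)/\gcd(q-1,w)\leq p^{h-f}.
\]
If $f=1$ or $q=4$, then the left side is $1$ and $h\geq f$. In all other cases $h\geq2f$, so the right side is at least $q$.

If $\eta$ satisfies (b), then
\[
 (a,m)\preceq(5q+f,\ \lcm(5,q-1))\preceq(8q-1,3)=\beta(n),
\]
because $5(q-1)\leq2^{2q}\leq2^{3q-1-f}$. This settles the imprimitive case.

\section{The primitive case}\label{prim}

\subsection{}

We keep the notation of \S\ref{imprim} and assume that the faithful character $\theta$ is primitive.

\begin{lem}
Every abelian normal subgroup $B$ of $G$ is cyclic.
\end{lem}

\begin{proof}
For a subgroup $N\subset B$, let $V_N$ be the sum of the eigenspaces of $B$ whose character has kernel $N$. The projector onto $V_N$ lies in $\QQ[B]$. Hence $V_N$ affords a rational character of its stabilizer in $G$. As $\theta$ is an orbit character, $G$ permutes the nonzero spaces $V_N$ transitively. By primitivity there is only one of them. For this one $N=1$, so $B$ has a faithful linear character.
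\end{proof}

In particular, all characteristic abelian subgroups of $P$ are cyclic. By a theorem of P.~Hall (\cite{Gor}, Theorem 5.4.9), $P$ is a central product $E\circ Z$. Here $E$ is extraspecial of order $p^{2s+1}$, or trivial (in which case we put $s=0$). The group $Z$ is either
\begin{itemize}
\item cyclic of order $p^b$, with $b\geq1$, or
\item dihedral, semidihedral or quaternion of order $2^{b+1}$, with $p=2$ and $b\geq3$.
\end{itemize}
Put $i:=s+b-1$. In both cases the Galois orbit of a faithful irreducible character of $P$ has total degree $p^s\varphi(p^b)=(p-1)p^i$, and $|P|\leq p^{2i+1}$. If $i=0$ then $|P|=p$. If $i\geq1$ then $P$ is generated by at most $2i$ elements.

Let $C_0$ be the centralizer of $P$ in $C$, let $m_0$ be its order, and write $m=em_0$. The group $C/C_0$ acts faithfully on the Frattini quotient of $P$. So $e$ divides $p-1$ if $i=0$. If $i\geq1$, then $e$ is the order of an element of $\GL_{2i}(\FF_p)$, and thus $e<p^{2i}$.

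The center of $P$ is cyclic. Applying \eqref{noinv} to its subgroup of order $p$ and to the nontrivial subgroups of $C_0$, we see that every constituent of $\theta|_{P\times C_0}$ is a product of faithful irreducible characters of $P$ and of $C_0$. The fields of values of the two factors are linearly disjoint. Therefore $\theta(1)=(p-1)n$, where
\[
 n=p^i\nu,\qquad\varphi(m_0)\mid\nu.
\]
Put $h_i:=1+p+\dots+p^i$, so that $a(n)\geq\nu h_i$. Also put
\[
 \mu:=m/\gcd(m,w),\qquad\mu_0:=m_0/\gcd(m_0,2).
\]
Alternative (a) of Proposition \ref{key} holds as soon as
\begin{equation}\label{goal}
 p^a\mu\leq p^{a(n)}.
\end{equation}

\subsection{}

Let $i=0$. Then $a=1$, and $\mu\leq\mu_0$ because $m$ divides $(p-1)m_0$.

For odd $p$ we use the inequality $\mu_0\leq3^{\varphi(m_0)-1}$. It follows from \eqref{psi} if $\varphi(m_0)\geq3$, and it is clear for $m_0=1,2,3,4,6$. It gives $p\mu\leq p^\nu$, and hence \eqref{goal}.

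For $p=2$ there is nothing to prove if $m_0=1$. Otherwise $\nu$ is even, so $a(n)=2\nu-\nu'\geq\nu+1$, whereas $\mu\leq2^\nu$ by \eqref{psi}.

\subsection{}

Let $i\geq1$. We have $\mu\leq e\mu_0$ and $\mu_0\leq p^{2(\nu-1)}$. The latter is clear for $\nu=1$ and follows from \eqref{psi} for $\nu\geq2$. So \eqref{goal} holds whenever
\[
 4i+1+2(\nu-1)\leq\nu h_i.
\]
This is true for all $\nu$ if $4i+1\leq h_i$, which leaves the pairs $(p,i)=(2,1)$, $(3,1)$ and $(2,2)$. For the last two pairs it is still true if $\nu\geq2$. Three cases remain.

If $(p,i)=(2,1)$, then $a\leq3$ and $e$ divides $3$. Hence $\mu\leq\mu_0$, and $2^a\mu\leq2^{2\nu+1}\leq2^{3\nu}$. This gives \eqref{goal}.

If $(p,i)=(3,1)$ and $\nu=1$, then $\theta(1)=6$ and $a\leq3$. Since $|\GL_2(\FF_3)|=48$ and $m_0\leq2$, the number $m$ is a power of $2$. By Lemma \ref{tame} it divides $8$. Hence $3^a\mu\leq54<3^4=3^{a(3)}$.

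If $(p,i)=(2,2)$ and $\nu=1$, then $\theta(1)=4$ and $a\leq5$. Lemma \ref{tame} gives $m\in\{1,3,5\}$. For $m\neq5$ we have $(a,m)\preceq(7,3)=\beta(4)$, and for $m=5$ we are in alternative (b).

Proposition \ref{key} is proved. \qed

\section{Curves which attain the bound}

\subsection{}

The first step is to pass from Weil restrictions to Jacobians of smooth curves.

\begin{lem}\label{smooth}
Let $K_1,\dots,K_N$ be finite separable extensions of $K$. For each $i$ let $X_i$ be a curve over $K_i$ of genus $g_i\geq1$, with a rational point and with potentially good reduction. Let $L_i\supset K_i$ be the field attached to its Jacobian by (F1). Suppose that $g\geq2$ and $g\geq\sum_i[K_i:K]\,g_i$. Then there is a curve $X$ of genus $g$ over $K$ such that $K_X$ is the compositum of the Galois closures of the extensions $L_i/K$.
\end{lem}

\begin{proof}
After adding elliptic curves over $K$ with good reduction, we may assume that $g=\sum_i[K_i:K]\,g_i$. The abelian variety $A:=\prod_i\Res_{K_i/K}\Pic^0(X_i)$ has potentially good reduction. Its Tate module is a sum of induced representations, so $K_A$ is the stated compositum by (F3).

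Choose distinct closed points of $\PP^1_K$ with residue fields $K_i$, and glue $X_i$ to the $i$th of them along a rational point. Contract the line if it is unstable. The result is a stable curve $X_0$ of genus $g$ over $K$ with $\Pic^0(X_0)=A$. It defines a $K$-point $x_0$ of the scheme of tricanonically embedded stable curves. This scheme is smooth, and the smooth curves form a dense open subset (\cite{DM}, \S1). On a connected open neighborhood $U$ of $x_0$, the relative $\Pic^0$ is an abelian scheme $J$ (\cite{BLR}, 9.4/1).

Choose a prime $\ell\geq3$ with $\ell\neq p$ and $\ell\nmid|G_A|$. The scheme of isomorphisms from $A[\ell]\times U$ to $J[\ell]$ is \'etale over $U$ and has a $K$-point above $x_0$. By the implicit function theorem, $J_x[\ell]\cong A[\ell]$ for all $x\in U(K)$ close to $x_0$. These points are Zariski dense in $U$, so one of them corresponds to a smooth curve $X$.

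By (F3) we have $K_X\subset K(A[\ell])=K_A$. The group $\Gal(K_A/K_X)$ acts faithfully and unipotently on $J_x[\ell]$, and its order is prime to $\ell$. So it is trivial.
\end{proof}

\subsection{}

Let $p>0$. The next lemma is standard. We include the proof because it matters that $K$ is arbitrary.

\begin{lem}\label{inverse}
Every inertial group $G=P\rtimes C$ is a quotient of $\Gamma$.
\end{lem}

\begin{proof}
The group $\Gamma$ has cohomological dimension at most $1$ and is therefore projective (\cite{Serre}, I.5.9 and II.3.3). A lift to $G$ of a surjection $\Gamma\to G/\Phi(P)$ is surjective, because the Frattini subgroup $\Phi(P)$ lies in $\Phi(G)$. So we may assume that $P$ is an $\FF_p[C]$-module. Replacing $C$ by a larger cyclic group which maps onto it, we may also assume that $p-1$ divides $m:=|C|$.

Identify $C$ with the Galois group of $K':=K(\pi^{1/m})$ over $K$. Let $\omega:C\to k^\times$ describe the action on $\pi^{1/m}$, and let $k(j)$ denote $k$ with the action $\omega^j$. As an $\FF_p[C]$-module, $k(j)$ is an infinite sum of copies of one simple module. This simple module does not change if $j$ is replaced by $pj$. Hence every simple module occurs in some $k(j)$ with $0<j\leq m$ and $p\nmid j$, and likewise in some $k(-j)$.

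Consider such a $j$. In characteristic $p$, the module $k(-j)$ is a subquotient of $K'/\{x^p-x\}$. In characteristic $0$, the field $K'$ contains the $p$th roots of unity. The unit filtration then exhibits $k(j)$ as a subquotient of $K'^\times/K'^{\times p}$, because $j<p\,v_{K'}(p)/(p-1)$.

Since $\FF_p[C]$ is semisimple, Artin--Schreier or Kummer theory yields an extension of $K'$ which is Galois over $K$ and whose group over $K'$ is the $C$-module $P$. Its group over $K$ is $P\rtimes C$, by the Schur--Zassenhaus theorem.
\end{proof}

\subsection{}

The wild part is built from one small group $H=Q\rtimes\langle h\rangle$, where $h$ has order $w$. For odd $p$ we take $Q=\FF_p$, with $h$ acting through a generator of $\FF_p^\times$. For $p=2$ we take $H=\SL_2(\FF_3)$, so that $Q$ is the quaternion group of order $8$.

\begin{lem}\label{basic}
Let $L/K$ be a Galois extension with group $H$. There is a curve $X$ over $K$, with a rational point and potentially good reduction, such that $K_X=L$. Its genus is $(p-1)/2$ if $p$ is odd, and $1$ if $p=2$.
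\end{lem}

\begin{proof}
Let $p$ be odd, and let $M$ be the fixed field of $h^{p-1}$. Then $\Gal(M/K)$ is the affine group of $\FF_p$. So $M$ is the splitting field of a monic polynomial $f$ of degree $p$ whose roots $x_1,\dots,x_p$ are permuted doubly transitively. All differences of distinct roots have the same valuation. Put $\delta:=x_2-x_1$. The involution exchanging $x_1$ and $x_2$ sends $\delta$ to $-\delta$, so $v_M(\delta)$ is odd.

Let $X$ be the curve $y^2=f(x)$. The substitution $x=x_1+\delta z$ gives $y^2=\delta^p\prod_j(z-z_j)$, where the $z_j$ are integral with distinct residues. Hence $X_M$ is a nontrivial quadratic twist of a curve with good reduction. As $L$ is the only quadratic extension of $M$, we get $K_X\subset L$ and $K_X\not\subset M$. On the other hand, $K_X$ contains the field of $2$-torsion points of the Jacobian, which is $M$. Thus $K_X=L$.

For $p=2$ we use the familiar twist of the modular curve $X(3)$ by the representation $\rho:\Gamma\to\SL_2(\FF_3)$ attached to $L$. The twist has genus $0$, and it is a projective line because the Brauer group of $K$ is trivial. A rational point which is not a cusp gives an elliptic curve $X$ with $X[3]\cong\rho$. As $\rho$ is irreducible, $X$ is not a twist of a Tate curve. So $X$ has potentially good reduction, and $K_X=L$ by (F3).
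\end{proof}

\subsection{}

The exceptional type $(5,5)$ is that of a group of order $160$ which also appears in \cite{SZ2}. It can be realized by a single equation over all fields with residue characteristic $2$.

\begin{lem}\label{exc}
Let $p=2$. The curve $X:\ y^2+y=\pi x^5+x$ has genus $2$ and potentially good reduction. The group $G_X$ has order $160$ and has no quotient of order $2$.
\end{lem}

\begin{proof}
Normalize the valuation by $v(\pi)=1$, so that $1\leq v(2)\leq\infty$. Put $\lambda:=\pi^{-1/5}$. In $K^{\rm sep}$ choose $\xi,\rho,\eta$ with
\[
 \xi^{16}/125-\xi+\lambda=0,\qquad\rho=\xi^4/5,\qquad\eta^2+\eta=\rho^5+\lambda\rho.
\]
Then $v(\xi)=-1/80$, $v(\rho)=-1/20$ and $v(\eta)\geq-1/8$. The substitution
\[
 x=\lambda(\rho+z),\qquad y=Y+\eta+\xi z-\xi^2z^2
\]
turns the equation into
\begin{multline*}
 Y^2+(1+2\eta+2\xi z-2\xi^2z^2)\,Y\\
 =z^5+(10\rho^2+2\xi^3)z^3+(10\rho^3+2\eta\xi^2)z^2-2\eta\xi z.
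\end{multline*}
This reduces to $Y^2+Y=z^5$, which defines a smooth curve $\bar X$ of genus $2$. So $X$ has potentially good reduction. The group $G_X$ is the image of the natural action of $\Gamma$ on $\bar X$, by \cite{ST}, \S2, and because the automorphisms of $\bar X$ act faithfully on its Jacobian.

An element $\sigma\in\Gamma$ sends $z=x/\lambda-\rho$ to $\zeta z+\zeta\rho-\sigma(\rho)$, where $\zeta=\lambda/\sigma(\lambda)$. Every fifth root of unity $\zeta$ occurs. The equation of $\xi$ is irreducible over $K(\lambda)$, since $v(\xi)=-1/80$. Substituting $\xi+\epsilon$ into it gives an integral equation for $\epsilon$ with reduction $\epsilon^{16}=\epsilon$. If $\sigma$ fixes $\lambda$ and $\sigma(\xi)=\xi+\epsilon$, then $\rho-\sigma(\rho)$ has the same residue as $\epsilon^4$. Hence $G_X$ acts on the $z$-line through the group $\FF_{16}\rtimes\mu_5$ of order $80$.

The two lifts to $\bar X$ of the translation $z\mapsto z+b$, $b\in\FF_{16}$, are given by $Y\mapsto Y+b^8z^2+b^4z+b_0$, where $b_0^2+b_0=b^5$. Each has square $Y\mapsto Y+b^{10}+b^5$. For a generator $b$ of $\FF_{16}^\times$, this square is the hyperelliptic involution. So $|G_X|=160$. A quotient of order $2$ would kill the involution, and would thus be a quotient of $\FF_{16}\rtimes\mu_5$. But the abelianization of that group is $\mu_5$.
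\end{proof}

\subsection{}

We now prove Theorem \ref{main} (ii). Fix a datum of genus at most $g$ and value $D_p(g)$, chosen as in Lemma \ref{opt} if $p=2$. We may assume that $m\neq2$: if $r>0$ then $m=1$ gives the same value, and if $r=0$ then $m=2$ is not optimal. We construct a list of curves to which Lemma \ref{smooth} applies.

\medskip\noindent\emph{The tame part.} It is present only for $p\neq2$. Let $\ell^e>2$ exactly divide $m$. If $\ell$ is odd, put $\pi_1:=\pi^{1/\ell^{e-1}}$ and take the curve $y^2=x^\ell+\pi_1$ over $K(\pi_1)$. If $\ell=2$, put $\pi_1:=\pi^{1/2^{e-2}}$ and take the curve $y^2=x^3+\pi_1x$ over $K(\pi_1)$.

These are twists of curves with good reduction by characters of order $2\ell$ and $4$, respectively. So their fields of good reduction have degree $2\ell^e$ and $2^e$ over $K$. The least common multiple of these degrees is divisible by $m$. The total contribution to the genus is $\psi(m)/2$.

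\medskip\noindent\emph{The wild part.} Suppose $r>0$. Put $d_i:=n_i$ if $p$ is odd and $d_i:=n_i/2$ if $p=2$. Write $d_i=j_iq_i$, where $j_i=n_i'$ and $q_i$ is a power of $p$. Let $S_i$ be a Sylow $p$-subgroup of the symmetric group on $q_i$ letters. It is transitive, of order $p^{(q_i-1)/(p-1)}$. Therefore
\[
 P_i:=(Q\wr S_i)^{j_i}
\]
has order $p^{a(n_i)}$. Let $h$ act on $Q\wr S_i$ diagonally on $Q^{q_i}$ and trivially on $S_i$. Let $C=\langle c\rangle$ be cyclic of order $\lcm(wj_1,\dots,wj_r)$, acting on $P_i$ by
\[
 c(x_1,\dots,x_{j_i}):=(h(x_{j_i}),x_1,\dots,x_{j_i-1}).
\]
Put $P:=\prod_iP_i$ and $G:=P\rtimes C$. By Lemma \ref{inverse} we may identify $G$ with the Galois group of an extension of $K$.

Let $G_i\subset G$ be generated by $c^{j_i}$ and by those elements of $P$ whose first component $x_1\in Q\wr S_i$ in $P_i$ fixes the first letter. This subgroup has index $d_i$. Taking the $Q$-coordinate of $x_1$ at the first letter, and sending $c^{j_i}$ to $h$, defines a surjection $G_i\to H$. Let $N_i$ be its kernel, and let $K_i\subset L_i$ be the fixed fields of $G_i\supset N_i$. Lemma \ref{basic}, applied to $L_i/K_i$, gives a curve over $K_i$. Its contribution to the genus is $(p-1)n_i/2$.

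Suppose that an element of $P$ lies in all conjugates of $N_i$. Conjugating by $S_i$ and by $C$, we see that each of its components in $P_i$ fixes every letter and has trivial $Q$-coordinates. So the intersection of all conjugates of all $N_i$ meets $P$ trivially. It follows that the compositum of the Galois closures of the $L_i/K$ has degree divisible by $|P|=p^{\sum a(n_i)}$. Its degree is also divisible by each $wj_i$, because $[L_i:K]=d_i|H|$.

\medskip\noindent\emph{The exceptional part.} If $t=1$ we add the curve of Lemma \ref{exc}. In this case there is no tame part, and $|G|$ is prime to $5$. A common quotient of $G$ and the group of order $160$ is thus a $2$-group, and so it is trivial. Hence the degree of the compositum is multiplied by $160$.

\medskip
Lemma \ref{smooth} now gives a curve $X$ of genus $g$ over $K$ such that $[K_X:K]$ is divisible by the value $D_p(g)$ of the datum. By (F1), this proves Theorem \ref{main} (ii). \qed

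\section{The size of the bound}

\subsection{}\label{two}

It remains to prove Lemma \ref{opt} for $p=2$, and Corollary \ref{size}. Consider a datum of genus at most $g$, with $p=2$. Put $g_i:=n_i/2$, $j_i:=n_i'$ and $g_0:=g-\sum_{i\geq1}g_i-2t$. Then $a(n_i)=4g_i-j_i$, and $m\leq4^{g_0}$ by \eqref{psi}. The function $s$ is subadditive, so
\[
 \Delta:=\sum_is(j_i)+t+g_0-s(g)\geq0.
\]
Let $M$ be the odd part of the value of the datum. Dividing the value by $2^{4g-s(g)}$ gives
\[
 \kappa=M\cdot2^{-\Delta-3g_0-2t}\prod_i2^{s(j_i)-j_i}.
\]
Thus $\kappa/3$ is at most the product of the following factors.
\begin{itemize}
\item The factor $2^{-\Delta-g_0}$.
\item A factor $j\,2^{s(j)-j}$ for each distinct value $j$ among the $j_i$. It equals $1$, $3/2$, $5/8$ for $j=1,3,5$. For $j\geq7$ it is at most $j(j+1)2^{-j}<1/2$.
\item A factor at most $1/2$ for each repetition of a value $j_i>1$.
\item The factor $4^{-t}$, multiplied by $5$ if $t>0$ and no $j_i$ equals $5$.
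\end{itemize}
The only factors greater than $1$ are $3/2$ and $5/4$, and each occurs at most once. If some $j_i$ equals $5$, then $\kappa\leq3\cdot\frac32\cdot\frac58<3$. Any other factor less than $1$ is at most $1/2$, and it forces $\kappa\leq3\cdot\frac32\cdot\frac54\cdot\frac12<3$.

So $\kappa\geq3$ implies that $\Delta=g_0=0$, $m=1$, $t\leq1$ and $r>0$, and that all $j_i$ equal $1$ except for at most one which equals $3$. In this situation $\kappa=3\,(3/2)^x(5/4)^t$, where $x\in\{0,1\}$ is the number of indices with $j_i=3$.

The condition $\Delta=0$ says that the binary addition $g=\sum g_i+2t$ has no carries. Thus $t=1$ uses up the digit of $g$ of weight $2$, and $x=1$ uses up two further adjacent ones. Conversely, any such choice of digits extends to a datum, by taking one index with $j_i=1$ for each remaining binary one. This datum has $r>0$ unless $g=2$ and $t=1$. Hence the maximum of $\kappa$ is $c(g)$, and Lemma \ref{opt} is proved. \qed

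\subsection{}

For $p=2$, both parts of Corollary \ref{size} can be read off from the closed formula. Indeed, $r_2(g)=4g-s(g)$ and $3\leq c(g)<6$, with $c(g)=3$ if $s(g)=1$. For $p=0$, part (i) follows from $D_0(g)\leq2^{2g+1}$, which is a consequence of \eqref{psi}.

Let $p$ be odd. We have
\[
 p^{(pn-1)/(p-1)}\cdot2(p-1)n\leq4^{(p-1)n}\qquad(n\geq1).
\]
For $n=1$ this says that $2p(p-1)\leq4^{p-1}$, and raising $n$ by one multiplies the left side by at most $2p^{3/2}\leq2p(p-1)$. Together with \eqref{psi}, this shows that every datum of genus at most $g$ has value at most $16^g$. This proves (i).

For (ii), put $n:=\lfloor2g/(p-1)\rfloor$ and let $s_p$ denote the sum of digits in base $p$. By Legendre's formula, $r_p(g)=(pn-s_p(n))/(p-1)$. Writing $n$ as a sum of $s_p(n)$ powers of $p$ gives a datum with $\sum a(n_i)=r_p(g)$, and hence the lower bound.

For an arbitrary datum of genus at most $g$, put $n_0:=n-\sum_{i\geq1}n_i\geq0$. Then $\psi(m)<(p-1)(n_0+1)$, and the subadditivity of $s_p$ gives
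\[
 r_p(g)-\sum_{i\geq1}a(n_i)\ \geq\ n_0+\sum_{i\geq1}v_p(n_i'!).
\]
Hence the value of the datum, divided by $p^{r_p(g)}$, is at most
\[
 C_p:=4p(p-1)\prod_{j\geq1}\max\bigl(1,\,j\,p^{-v_p(j!)}\bigr)
 \prod_{\ell^e}\max\bigl(1,\,\ell^e\,p^{-\varphi(\ell^e)/(p-1)}\bigr),
\]
where the second product runs over all prime powers. In both products only finitely many factors differ from $1$. \qed

\end{document}
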